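\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Moment bounds for super-Brownian motion by It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided moment bounds of Hu, Wang, Xia and Zheng
for the density of one-dimensional super-Brownian motion (sBm). Testing the
equation against powers of the backward heat kernel produces a family of
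submartingales that is closed under covariation. Each bound then follows from
It\^o's formula and one induction, without a formula for higher moments or
cumulants. The constants are explicit, and for finite initial measures the lower
bound holds on a time interval that does not depend on the order of the moment.
\end{abstract}

\maketitle

\section{Introduction}

Super-Brownian motion (sBm) is the measure-valued process that describes a large
population of critically branching Brownian particles (cf.\ \cite{Perkins}). On
the real line it has a nonnegative density, jointly continuous at positive times,
which solves
\begin{equation}\label{spde}
\frac{\partial}{\partial t}u_t(x)=\frac12\Delta u_t(x)+\sqrt{u_t(x)}\,\dot W(t,x)
\end{equation}
for a space-time white noise $\dot W$ (cf.\ \cite{KS,Reimers}). Hu, Wang, Xia and
Zheng \cite{HWXZ} determined the size of $\EE(u_t(x)^n)$, jointly in $t$ and $n$,
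up to a factor exponential in $n$. The aim of this paper is to derive their
theorem directly from \eqref{spde}.

Write
\[
p_t(x)=\frac{1}{\sqrt{2\pi t}}e^{-\frac{x^2}{2t}},\qquad
m_t(x)=\int_\RR p_t(x-y)\,u_0(dy).
\]
We consider the same two classes of initial conditions as \cite{HWXZ}.

\begin{hypothesis}\label{h1}
The measure $u_0$ has a density with values in $[K_1,K_2]$, where
$0<K_1\le K_2<\infty$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
The measure $u_0$ is finite, and there are $\gamma\in(0,1)$ and $L\in(0,\infty)$
such that $t^\gamma m_t(x)\to L$ as $t\to\infty$, for each $x\in\RR$.
\end{hypothesis}

Under Hypothesis \ref{h2}, let $C_x>0$ be any number such that
\begin{equation}\label{Cx}
\tfrac12L\le t^\gamma m_t(x)\le 2L
\end{equation}
for all $t>C_x$, and hence by continuity for $t=C_x$. Parts (i) and (ii) below are
\cite[Theorem 1.1]{HWXZ}.

\begin{theorem}\label{main}
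Let $u$ solve \eqref{spde}. Under either hypothesis, for all $t>0$, $x\in\RR$ and
integers $n\ge1$,
\begin{equation}\label{explicit}
\frac{n!}{\sqrt n}\Big(\frac{t}{8\pi}\Big)^{\frac{n-1}{2}}m_{t/n}(x)
\le \EE(u_t(x)^n)\le
m_t(x)\Big(m_t(x)+n\sqrt{\frac{t}{2\pi}}\,\Big)^{n-1}.
\end{equation}
Moreover, the following bounds hold with constants $K_*,K^*>0$ that depend only on
$K_1,K_2$ in {\rm(i)} and only on $L$ in {\rm(ii)}.
\begin{enumerate}[\rm(i)]
\item Under Hypothesis \ref{h1}, for all $t\ge0$,
\[
K_*^n\big(1+n!\,t^{\frac{n-1}{2}}\big)\le\EE(u_t(x)^n)
\le (K^*)^n\big(1+n!\,t^{\frac{n-1}{2}}\big).
\]
\item Under Hypothesis \ref{h2},
\begin{align}
\EE(u_t(x)^n)&\le (K^*)^n\,n!\,t^{\frac{n-1}{2}-\gamma}
 &&\text{for } t\ge C_x\vee1,\label{up2}\\
\EE(u_t(x)^n)&\ge K_*^n\,n!\,t^{\frac{n-1}{2}-\gamma}
 &&\text{for } t\ge nC_x.\label{low2}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
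In \cite{HWXZ} the range in \eqref{up2} is written $t\ge C_x$, and the proof takes
$C_x>1$ (see Lemma 2.1 there), so the two ranges agree. The number $1$ may be
replaced by any $t_0>0$, with $K^*$ depending on $t_0$, but it cannot be dropped.
Indeed, for $u_0=\delta_0$ and $x\neq0$ we have $\gamma=\frac12$ and may take
$C_x=x^2$. At $t=x^2$ we get $\EE(u_t(x)^2)\ge m_t(x)^2\ge L^2/(4x^2)$, which is
unbounded as $x\to0$, whereas the right side of \eqref{up2} is constant for $n=2$.
\end{remark}

The proof in \cite{HWXZ} starts from the moment formula of \cite{HKXZ}, a sum of
multiple heat kernel integrals indexed by combinatorial data. Each integral is
estimated by removing one variable at a time, and the terms are then counted. Chen
and Xia \cite{CX} later obtained upper bounds for general sublinear noise
coefficients; for sBm these lose a factor $\sqrt t$. Recently, Hong \cite{Hong}
showed for constant initial density that $(\EE(u_t(x)^n)/n!)^{1/n}\to\rho\sqrt t$,
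with $(4\pi)^{-1/2}\le\rho\le(2\pi)^{-1/2}$. As $n\to\infty$ this is more precise
than \eqref{explicit}. His argument extends the cumulant recursion of \cite{KS} to
point evaluations and represents its solutions as Gaussian mixtures, and it quotes
\cite{HWXZ} for the finiteness of the moments.

Our proof uses only the processes
\[
Y_a(s)=\int_\RR p_{t-s}(x-y)^a\,u_s(y)\,dy,\qquad a=1,2,\dots
\]
The first is a martingale that ends at $u_t(x)$. The others are submartingales,
and $d[Y_a,Y_b]=Y_{a+b}\,ds$. For the upper bound we dominate $Y_2$ by a multiple
of $Y_1$. For the lower bound we apply It\^o's formula to a product of $Y_a$'s and
discard their drifts. What remains is a sum of products of the same kind, with one
factor fewer and the same sum of indices. All of these obey the same lower bound,
so there is no need to record which factors have merged, and no convolution of
heat kernels has to be computed.

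Several of these ideas have classical sources. Dominating the bracket of $Y_1$ by
means of $Y_1$ itself is the device behind the exponential moment bound
\cite[Lemma III.3.6]{Perkins}, and Lemma \ref{upper} is a polynomial version of
that bound. The merging of pairs of test functions underlies the known moment
formulas (cf.\ \cite{Dynkin,HKXZ}), and, as in \cite{HWXZ}, our lower bound comes
from merging all $n$ factors into one. The submartingale property is a form of
Jensen's inequality $p_r*f^a\ge(p_r*f)^a$, which Weissler \cite{Weissler} iterated
to prove blow-up for semilinear heat equations. The step that we have not seen
elsewhere is the product inequality of Lemma \ref{lower}.

Because \eqref{low2} requires $t\ge nC_x$, the results on high moments and tails
at a fixed time in \cite[Propositions 1.3 and 1.4]{HWXZ} are one-sided under
Hypothesis \ref{h2}. Inequality \eqref{explicit} supplies the other side.

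\begin{proposition}\label{extra}
Under Hypothesis \ref{h2}, inequality \eqref{low2} holds for all $t\ge C_x$ and
all $n\ge1$. Consequently, for $t\ge C_x\vee1$,
\[
\lim_{n\to\infty}\frac{\log\EE(u_t(x)^n)}{n\log n}=1
\quad\text{and}\quad
\liminf_{z\to\infty}\frac{\log\PP(u_t(x)>z)}{z}\ge-Ct^{-\frac12},
\]
where $C<\infty$ depends only on $L$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

Let $\pair{u_s}{f}$ denote the integral of $f$ against $u_s$. We use \eqref{spde}
in its usual weak form
\begin{equation}\label{weak}
\begin{split}
\pair{u_s}{\phi_s}=\pair{u_0}{\phi_0}
&+\int_0^s\pair{u_r}{(\partial_r+\tfrac12\Delta)\phi_r}\,dr\\
&+\int_0^s\!\!\int_\RR\phi_r(y)\sqrt{u_r(y)}\,W(dr,dy),
\end{split}
\end{equation}
for smooth $\phi\ge0$ with Gaussian decay in space. Fix $t>0$ and $x\in\RR$. For
$0\le s<t$ and integers $a\ge1$, put
\[
g_s(y)=p_{t-s}(x-y),\qquad Y_a(s)=\pair{u_s}{g_s^a},\qquad m=Y_1(0)=m_t(x).
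\]
Then $Y_1(s)\to u_t(x)$ almost surely as $s\uparrow t$. This limit and
\eqref{weak} are standard, and are recalled in Appendix \ref{app}.

Since $(\partial_s+\frac12\Delta)g=0$, the chain rule gives
\[
(\partial_s+\tfrac12\Delta)g^a=\tfrac12a(a-1)\,g^{a-2}(\partial_yg)^2\ge0.
\]
By \eqref{weak}, each $Y_a$ is therefore a continuous local martingale plus a
continuous nondecreasing process, and the latter vanishes for $a=1$. Also, by
\eqref{weak} and the bound $g_s\le(2\pi(t-s))^{-1/2}$,
\begin{equation}\label{rules}
d[Y_a,Y_b]_s=Y_{a+b}(s)\,ds,\qquad
0\le Y_a(s)\le\big(2\pi(t-s)\big)^{-\frac{a-1}{2}}\,Y_1(s).
\end{equation}
The next two lemmas use no other property of $u$.

\subsection{The upper bound}
Let $A(s)=\frac12\int_0^s(2\pi(t-r))^{-1/2}\,dr$. Thus $A(t)=\sqrt{t/(2\pi)}$, and
$Y_2\le2A'Y_1$ by \eqref{rules}.

\begin{lemma}\label{upper}
For all $n\ge1$ and $0\le s<t$,
\[
\EE(Y_1(s)^n)\le m\big(m+nA(s)\big)^{n-1}.
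\]
Moreover, $Y_1$ is a martingale, and $Y^*=\sup_{s<t}Y_1(s)$ has moments of all
orders.
\end{lemma}

\begin{proof}
A nonnegative local martingale is a supermartingale, which gives the case $n=1$.
Let $n\ge2$. We apply It\^o's formula, with localization and Fatou's lemma, and
then use $Y_2\le2A'Y_1$ and the bound for $n-1$:
\begin{align*}
\EE(Y_1(s)^n)
&\le m^n+\binom n2\int_0^s\EE\big(Y_1(r)^{n-2}Y_2(r)\big)\,dr\\
&\le m^n+n(n-1)\int_0^s m\big(m+nA(r)\big)^{n-2}A'(r)\,dr
= m\big(m+nA(s)\big)^{n-1}.
\end{align*}
Finally, $\EE([Y_1,Y_1]_s)\le2mA(s)<\infty$, so $Y_1$ is a martingale. It is
bounded in every $L^n$, and Doob's inequality gives the assertion about $Y^*$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lower}
Let $a_1,\dots,a_k$ be positive integers with sum $n$. Then, for $0\le s<t$,
\[
\EE\big(Y_{a_1}(s)\cdots Y_{a_k}(s)\big)\ge k!\,\Big(\frac s2\Big)^{k-1}Y_n(0).
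\]
\end{lemma}

\begin{proof}
Put $Z=Y_{a_1}\cdots Y_{a_k}$. By It\^o's formula and \eqref{rules},
\[
dZ=\sum_i\Big(\prod_{l\ne i}Y_{a_l}\Big)\,dY_{a_i}+\sum_{i<j}Z_{ij}\,dr,
\qquad\text{where}\quad
Z_{ij}=Y_{a_i+a_j}\prod_{l\ne i,j}Y_{a_l}.
\]
The integrands in the first sum are nonnegative, so this sum contributes a local
martingale plus a nondecreasing process. Stop along a localizing sequence, take
expectations, and pass to the limit. This gives
\[
\EE(Z(s))\ge Z(0)+\sum_{i<j}\int_0^s\EE(Z_{ij}(r))\,dr.
\]
The limit is justified by monotone convergence on the right and by dominated
convergence on the left, since \eqref{rules} bounds $Z$ on $[0,s]$ by a constant
times $(Y^*)^k$.

For $k=1$ the sum is empty, and this is the claim. For $k\ge2$, each $Z_{ij}$ has
$k-1$ factors whose indices still add up to $n$. By induction on $k$,
\[
\EE(Z(s))\ge\binom k2(k-1)!\,Y_n(0)\int_0^s\Big(\frac r2\Big)^{k-2}dr
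=k!\,\Big(\frac s2\Big)^{k-1}Y_n(0).\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
Take $k=n$ and $a_1=\dots=a_n=1$ in Lemma \ref{lower}, and let $s\uparrow t$ in
both lemmas. By dominated convergence,
\[
n!\,\Big(\frac t2\Big)^{n-1}\int_\RR p_t(x-y)^n\,u_0(dy)\le\EE(u_t(x)^n)
\le m\Big(m+n\sqrt{\frac t{2\pi}}\,\Big)^{n-1}.
\]
This is \eqref{explicit}, because $p_t^n=n^{-1/2}(2\pi t)^{-(n-1)/2}p_{t/n}$.

The case $n=1$ and Jensen's inequality give $\EE(u_t(x)^n)\ge m^n$. Combining this
with \eqref{explicit} and the inequalities $n\le2^{n-1}$, $n^n\le e^nn!$ and
$(b+c)^{n-1}\le(2b)^{n-1}+(2c)^{n-1}$ for $b,c>0$, we obtain
\begin{equation}\label{crude}
\begin{aligned}
\EE(u_t(x)^n)&\ge\max\big\{m_t(x)^n,\ 8^{-n}n!\,t^{\frac{n-1}{2}}m_{t/n}(x)\big\},\\
\EE(u_t(x)^n)&\le(2m_t(x))^n+e^nn!\,t^{\frac{n-1}{2}}m_t(x).
\end{aligned}
\end{equation}

Under Hypothesis \ref{h1}, both $m_t(x)$ and $m_{t/n}(x)$ lie in $[K_1,K_2]$. Hence
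(i) holds with $K_*=(1\wedge K_1)/16$ and $K^*=e(1\vee K_2)$, the case $t=0$ being
immediate.

Now assume Hypothesis \ref{h2}. If $t\ge nC_x$, then
$m_{t/n}(x)\ge\frac12L(t/n)^{-\gamma}\ge\frac12Lt^{-\gamma}$, and \eqref{low2}
holds with $K_*=(1\wedge L)/16$. If $t\ge C_x$, then $m_t(x)\le2Lt^{-\gamma}$, so
\[
\EE(u_t(x)^n)\le\Big((4L)^n\,t^{-(n-1)(\gamma+\frac12)}+2Le^n\Big)\,
n!\,t^{\frac{n-1}{2}-\gamma}.
\]
For $t\ge1$ this gives \eqref{up2} with $K^*=10(1\vee L)$. For the variant in
Remark \ref{rem} with $t_0<1$, multiply $K^*$ by $t_0^{-\gamma-1/2}$. \qed

\section{Proof of Proposition \ref{extra}}

The measure $u_0$ is finite and nonzero, and
$\sqrt t\,m_t(x)\to u_0(\RR)/\sqrt{2\pi}$ by monotone convergence. Thus Hypothesis
\ref{h2} forces $\gamma=\frac12$ and $L=u_0(\RR)/\sqrt{2\pi}$. For $t\ge C_x$,
Jensen's inequality and \eqref{Cx} give
\[
\frac{\sqrt{t/n}\;m_{t/n}(x)}{L}
=\int_\RR e^{-\frac{n(x-y)^2}{2t}}\,\frac{u_0(dy)}{u_0(\RR)}
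\ge\Big(\frac{\sqrt t\,m_t(x)}{L}\Big)^n\ge2^{-n}.
\]
Hence $m_{t/n}(x)\ge2^{-n}Lt^{-1/2}$, and \eqref{crude} yields \eqref{low2} with
the same $K_*=(1\wedge L)/16$.

Let $t\ge C_x\vee1$ and $X=u_t(x)/\sqrt t$. We now know that
\[
t^{-1}K_*^n\,n!\le\EE(X^n)\le t^{-1}(K^*)^n\,n!\qquad\text{for all } n\ge1,
\]
and the first limit follows from Stirling's formula. For the tail we use the
Paley--Zygmund inequality, as in \cite[Section 3]{HWXZ}. For large $n$ we have
$\frac12\EE(X^n)\ge(K_*n/3)^n$. Since $(2n)!\le4^n(n!)^2$, it follows that
\[
\PP\Big(X>\frac{K_*n}{3}\Big)\ge\frac{(\EE(X^n))^2}{4\,\EE(X^{2n})}
\ge\frac1{4t}\Big(\frac{K_*}{2K^*}\Big)^{2n}.
\]
Taking $n=\lceil3z/(K_*\sqrt t)\rceil$ proves the tail bound with
$C=6K_*^{-1}\log(2K^*/K_*)$. \qed

\appendix

\section{The weak form of the equation}\label{app}

We take from the literature only the following basic description of sBm, valid
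under either hypothesis (see \cite[Theorem 1.4 and Section 2]{KS}, and also
\cite[Sections II.5 and III.4]{Perkins} for finite measures). The density $u$ is
nonnegative and jointly continuous on $(0,\infty)\times\RR$; its mean is given by
$\EE\pair{u_s}{f}=\pair{u_0}{p_s*f}$ for $f\ge0$; and \eqref{weak} holds for
time-independent $\phi\in C_c^\infty(\RR)$. For completeness, we derive from this
the two routine facts used in Section 2.

\emph{Gaussian test functions.} Let $\phi\ge0$ be smooth on $[0,T]\times\RR$, with
$\phi$, $\partial_s\phi$, $\partial_y\phi$ and $\partial_y^2\phi$ bounded in
absolute value by $Ce^{-cy^2}$ for some $C,c>0$. This includes $\phi=g^a$ when
$T<t$. We claim that, almost surely, \eqref{weak} holds for all $s\le T$.
Integration by parts gives \eqref{weak} for products $h(s)f(y)$ with $h$ smooth
and $f\in C_c^\infty(\RR)$. Approximation in $C^{1,2}$ by sums of such products
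extends it to all smooth, compactly supported test functions. Apply it to
$\phi_s(y)\chi(y/R)$, where $\chi\in C_c^\infty(\RR)$ is nonincreasing in $|y|$
and $\chi(0)=1$, and let $R\to\infty$. The left side converges monotonically for
every $s$. The mean formula gives
$\sup_{s\le T}\EE\pair{u_s}{e^{-cy^2}}<\infty$, so the right side converges in
probability, uniformly in $s\le T$, by dominated convergence and Doob's
inequality.

\emph{The limit $Y_1(s)\to u_t(x)$.} The part of the integral $Y_1(s)$ over
$|y-x|\le1$ tends to $u_t(x)$ by joint continuity. For $t-s\le1$, the remaining
part is at most
\[
\frac{p_{t-s}(1)}{p_1(1)}\,\pair{u_s}{p_1(x-\cdot)}.
\]
The ratio tends to $0$ as $s\uparrow t$. The second factor is continuous on
$[0,t]$ by \eqref{weak}, and hence is almost surely bounded.

\end{document}
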